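\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Coefficient of restitution of viscoelastic spheres at all impact velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coefficient of restitution $\epsilon$ of viscoelastic Hertzian spheres, with proven error bounds, for every impact velocity $g$. An exact integral equation yields alternating upper and lower bounds $\epsilon_n$ with $|\ln(\epsilon_n/\epsilon)|\le 2^{-n}/(n-2)!$, uniformly in $g$. We prove that $\epsilon^{3/2}$ is a Stieltjes function of $\sqrt g$, so that Pad\'e approximants in this variable converge at all velocities. We derive the decay $\epsilon\propto g^{-1/3}$ with its prefactor and a logarithmic correction. The known series in $g^{1/5}$ and $g^{1/10}$ both have a finite radius of convergence. For the first we identify it exactly and give the third and fourth coefficients in closed form.
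\end{abstract}
\maketitle

\section{Introduction}

When two smooth spheres collide, the normal component $g$ of their relative velocity is replaced by $g'=-\epsilon g$. For viscoelastic spheres the coefficient of restitution $\epsilon$ follows from the equation for the compression $\xi$ \cite{KK,BSHP},
\begin{equation}\label{eom}
\ddot\xi+\frac{\rho}{m^{\rm eff}}\Big(\xi^{3/2}+\frac32A\sqrt\xi\,\dot\xi\Big)=0,\qquad \xi(0)=0,\quad\dot\xi(0)=g .
\end{equation}
Here $\rho$ is the Hertz stiffness, $A>0$ the dissipative constant and $m^{\rm eff}$ the reduced mass. Two rules for the end of the collision are in use. The physical one stops when the force vanishes, and we write $\epsilon$ for its result. The older one continues until $\xi=0$, and we write $\tilde\epsilon$ for its result.

Schwager and P\"oschel expanded $\tilde\epsilon$ in powers of $g^{1/5}$ \cite{SP98}. Ram\'irez, P\"oschel, Brilliantov and Schwager found the first two coefficients in closed form from an approximate theory, evaluated two more numerically, and proposed a Pad\'e formula for a wide range of velocities \cite{RPBS}. Schwager and P\"oschel later showed that the physical rule gives a series in $g^{1/10}$ \cite{SP08}. They left its convergence at larger velocities open, and observed numerically that $\tilde\epsilon\sim g^{-1}$ and that $\epsilon$ decays with an exponent close to $-1/3$.

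The best global formulas known to us are the Pad\'e approximants of M\"uller and P\"oschel \cite{MP11}. They were validated by numerical integration and have no error bound. They decay as $g^{-3/10}$, one of them has a pole at a positive velocity, and raising the order beyond $[3/6]$ brought no significant gain. Other analytical results are perturbative \cite{CJB}, or concern a different damping law, for which $\epsilon$ is constant \cite{AE,Feng}.

Here we treat Eq.~(\ref{eom}) without assuming weak damping. In Sec.~II we reduce it to an integral equation. In Sec.~III we obtain bounds on $\epsilon$ that converge uniformly in $g$, the behavior at high velocity, and a Stieltjes representation that guarantees the convergence of Pad\'e approximants. In Sec.~IV we give uniformly convergent bounds for $\tilde\epsilon$ and determine where its series converges. The longer estimates are in the Appendix. No step relies on numerical integration.

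\section{The reduced equation of motion}

We measure time in units of $3A/2$ and velocity in units of
\[
g_0=\Big(\frac{3A}{2}\Big)^{-5}\Big(\frac{\rho}{m^{\rm eff}}\Big)^{-2}.
\]
The scaled compression $x$ then obeys
\begin{equation}\label{scaled}
\ddot x+\sqrt x\,(x+\dot x)=0,\qquad x(0)=0,\quad \dot x(0)=G\equiv g/g_0 .
\end{equation}
The expansion parameter of Refs.~\cite{SP98,RPBS} is $s=G^{1/5}$.

Put $u=\sqrt x$ and $r=\dot x/x$, so that $\dot u=ur/2$ and $\dot r=-r^2-u(1+r)$. The force is repulsive while $r>-1$. On this range we define
\[
\tau=-\ln(1+r),\qquad b(\tau)=\frac{r^2}{1+r}=4\sinh^2\frac\tau2 .
\]
Then $\dot\tau=u+b>0$. Contact begins at $\tau=-\infty$, the compression is largest at $\tau=0$, and the force vanishes at $\tau=+\infty$. The motion is described by
\begin{equation}\label{u}
\frac{d\ln u}{d\tau}=\frac{e^{-\tau}-1}{2(u+b)},\qquad \lim_{\tau\to-\infty}ue^{-\tau/2}=z\equiv\sqrt G .
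\end{equation}
This is a regular initial value problem. Indeed, with $w=ue^{-\tau/2}$ and $q=e^{\tau/2}$ it reads
\[
\frac{dw}{dq}=\frac{wq\,(1-q^2-wq)}{(1-q^2)^2+wq^3},\qquad w(0)=z .
\]

The key quantity is the modified energy
\begin{equation}\label{K}
K=\dot x^2+\tfrac45x^{3/2}(x+\dot x)=\tfrac45\,e^{-\tau}u^4\big(u+\tfrac54b\big).
\end{equation}
From Eq.~(\ref{u}) and $b'=e^\tau-e^{-\tau}$ we find
\begin{equation}\label{dK}
\frac{d\ln K}{d\tau}=-1+\frac{\frac52(e^{-\tau}-1)+\frac54b'}{u+\frac54b}=-p,\qquad p\equiv\frac{u}{u+\frac54b}.
\end{equation}
Since $0<p\le1$, both $K$ and $u$ stay positive and finite at finite $\tau$. The right side of Eq.~(\ref{u}) is integrable at $+\infty$, so $u$ tends to a limit $u_e>0$. The duration $\int d\tau/(u+b)$ is finite. At the end of the collision $\dot x=-x$, hence
\begin{equation}\label{ends}
\epsilon=u_e^2/z^2,\qquad K(-\infty)=G^2,\qquad K(+\infty)=\epsilon^2G^2 .
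\end{equation}

Eliminating $u$ between Eqs.~(\ref{K}) and (\ref{dK}) gives $p^4/(1-p)^5=Ke^\tau/[2500\sinh^{10}(\tau/2)]$. We therefore define the increasing function $\psi:\mathbb R\to(0,1)$ and the function $\ell$ by
\[
\frac{\psi(y)^4}{[1-\psi(y)]^5}=e^y,\qquad \ell(\tau)=\ln\frac{G^2e^\tau}{2500\,\sinh^{10}(\tau/2)},
\]
with $\psi(+\infty)=1$. For $L=\ln(G^2/K)$ we have $p=\psi(\ell-L)$, and we arrive at the exact equation
\begin{equation}\label{volterra}
L(\tau)=\int_{-\infty}^\tau\psi(\ell-L)\,d\tau',\qquad \epsilon=e^{-L(\infty)/2}.
\end{equation}

\section{The restitution coefficient at arbitrary velocity}

\subsection{Upper and lower bounds}

Define
\begin{equation}\label{iter}
L_0=0,\qquad L_{n+1}(\tau)=\int_{-\infty}^\tau\psi(\ell-L_n)\,d\tau',\qquad \epsilon_n=e^{-L_n(\infty)/2}.
\end{equation}
The integrals converge because $\psi(y)\le e^{y/4}$. We claim that \emph{for every $g>0$ and $n\ge2$}
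\begin{equation}\label{main}
\epsilon_1\le\epsilon_3\le\dots\le\epsilon\le\dots\le\epsilon_4\le\epsilon_2,\qquad
\Big|\ln\frac{\epsilon_n}{\epsilon}\Big|\le\frac{1}{2^n\,(n-2)!}.
\end{equation}
Thus the relative error is below $7\times10^{-4}$ for $n=6$ and below $10^{-10}$ for $n=12$, at all velocities.

The ordering holds because the map $L_n\mapsto L_{n+1}$ reverses inequalities, while $L_0\le L$ and $L_0\le L_2$.

For the error bound put $e_n=|L_n-L|$. We have $\psi'=\psi(1-\psi)/(4+\psi)$, so the derivative of $\ln[\psi/(1-\psi)]$ is at most $1/4$. If the ratio $\psi/(1-\psi)$ is multiplied or divided by $\lambda\ge1$, then $\psi$ changes by at most $\psi(1-\psi)(\lambda-1)$. Therefore
\begin{equation}\label{rec}
e_{n+1}(\tau)\le\int_{-\infty}^\tau\big(e^{e_n/4}-1\big)\,d\omega,\qquad d\omega\equiv p(1-p)\,d\tau,
\end{equation}
where $p$ is taken on the exact solution.

The derivative of $\ell-L$ is $1-5\coth(\tau/2)-p$. It exceeds $6-p$ for $\tau<0$ and is below $-(4+p)$ for $\tau>0$. So $p$ rises from $0$ to $1$ and then falls to $0$, and
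\begin{equation}\label{omega}
d\omega\le\frac{4+p}{6-p}\,dp\le dp\quad(\tau<0),\qquad d\omega\le|dp|\quad(\tau>0).
\end{equation}
The total mass of $\omega$ is thus at most $10\ln(6/5)<1.824$, whatever the value of $G$.

Next we bound $e_2$. For $\tau<0$, Eq.~(\ref{omega}) gives $e_0=L=\int d\omega/(1-p)\le-\ln(1-p)$. Hence, by Eq.~(\ref{rec}) and convexity in $p$,
\[
e_1\le\int_0^p\big[(1-p')^{-1/4}-1\big]dp'\le p/3 .
\]
For $\tau>0$ we use $de_1/d\tau=\psi(\ell)-p\le1-p$, which gives $e_1\le\frac13-\ln p$. Inserting both estimates in Eq.~(\ref{rec}), we obtain for all $\tau$
\[
e_2\le\int_0^1(e^{p/12}-1)\,dp+\int_0^1(e^{1/12}p^{-1/4}-1)\,dp=\tfrac{40}{3}e^{1/12}-14<\tfrac12 .
\]

As long as $e_n\le1/2$, the integrand of Eq.~(\ref{rec}) is at most $0.267\,e_n$, and $0.267\times1.824<1/2$. With $\Omega(\tau)=0.267\int_{-\infty}^\tau d\omega<1/2$, induction gives $e_{n+2}\le\Omega^n/(2\,n!)$. Letting $\tau\to\infty$ proves Eq.~(\ref{main}).

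\subsection{High velocities}

Let $M=(3G/2)^{1/3}$. In Appendix~A we show that, as $G\to\infty$,
\begin{equation}\label{high}
\epsilon=\frac{3}{2M}\left[1-\frac{2\ln M-c}{M}+O\Big(\frac{\ln^2M}{M^2}\Big)\right],\qquad
c=\frac52+\frac{\pi}{2\sqrt3}-\ln(2\sqrt3)\approx2.164 .
\end{equation}
The exponent is therefore exactly $-1/3$, and it is approached slowly. It follows that every approximant of Ref.~\cite{MP11} has an unbounded relative error as $g\to\infty$.

\subsection{Stieltjes representation and Pad\'e approximants}

We now let $z=\sqrt G$ be complex, with $0<\arg z<\pi$. By uniqueness, the solution of Eq.~(\ref{u}) cannot reach the positive real axis. While ${\rm Im}\,u>0$ we have ${\rm Im}\,p>0$, except at $\tau=0$. By Eq.~(\ref{dK}), the quantity
\[
{\rm Im}\ln K=4\arg u+\arg\big(u+\tfrac54b\big)
\]
then decreases strictly from its initial value $4\arg z$. Hence $0<\arg u<\arg z$.

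In this sector $|u+\lambda|\ge(|u|+\lambda)\cos(\frac12\arg z)$ for all $\lambda\ge0$, so $p$ is bounded. Consequently $K$ and $u$ stay away from $0$ and $\infty$ at finite $\tau$, and the solution exists for all $\tau$. As before, $\ln u$ converges at $+\infty$, locally uniformly in $z$. The same holds near the positive $z$ axis, and by conjugation below it. So $\ln u_e$ is holomorphic off $(-\infty,0]$, and $\arg u_e<\arg z$ in the upper half-plane.

For a lower bound on $\arg u_e$ consider $J=\frac23u^2(u+\frac32b)$. Equation~(\ref{u}) gives
\[
\frac{d\ln J}{d\tau}=\frac32\,\frac{e^\tau-1}{u+\frac32b},
\]
whose imaginary part is positive for $\tau<0$. Since $J(-\infty)=z^2$ and $J(0)=\frac23u(0)^3$, we get $\arg u(0)>\frac23\arg z$. For $\tau>0$, Eq.~(\ref{u}) shows that $\arg u$ increases. With Eq.~(\ref{ends}) we conclude that
\begin{equation}\label{arg}
-\tfrac23\arg z<\arg\epsilon<0\qquad(0<\arg z<\pi).
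\end{equation}

We use the following classical theorem \cite{SSV}. If $f$ is holomorphic off $(-\infty,0]$, nonnegative on $(0,\infty)$, and ${\rm Im}f\le0$ in the upper half-plane, then $f=c_0+c_1/z+\int_{(0,\infty)}d\sigma(t)/(z+t)$ with $c_0,c_1\ge0$ and a positive measure $\sigma$. By Eq.~(\ref{arg}) it applies to $f=\epsilon^\gamma$ for $0<\gamma\le3/2$. As $G\to0$ we have $\epsilon_1\to1$ by dominated convergence, so $\epsilon\to1$. As $G\to\infty$ we have $\epsilon\to0$. Hence \emph{for each $0<\gamma\le3/2$ there is a probability measure $\mu_\gamma$ on $(0,\infty)$ such that}
\begin{equation}\label{stieltjes}
\epsilon^\gamma=\int\frac{d\mu_\gamma(t)}{1+\sqrt G/t}.
\end{equation}
The exponent $3/2$ is optimal, because the right side cannot decay faster than $G^{-1/2}$. Taking $\gamma=1$ shows that $\epsilon$ is completely monotone in $g$. Taking $\gamma=3/2$ gives
\begin{equation}\label{slope}
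-\frac13<\frac{d\ln\epsilon}{d\ln g}<0\qquad\text{for all }g>0 .
\end{equation}

Equation~(\ref{stieltjes}) identifies $\sqrt g$ as a variable in which Pad\'e approximation must work. Fix any $g_1>0$, and let $R_n$ be the $[n-1/n]$ approximant of $\epsilon$ in $z$ about $z_1=\sqrt{g_1/g_0}$. Then \emph{$R_n$ has no pole for $g\ge0$, and}
\begin{equation}\label{pade}
0\le1-\frac{R_n}{\epsilon}\le4\left(\frac{g^{1/4}-g_1^{1/4}}{g^{1/4}+g_1^{1/4}}\right)^{2n}.
\end{equation}

This follows from the standard link with Gaussian quadrature \cite{BG}. With $\Delta=z-z_1$ and $y=1/(z_1+t)$, Eq.~(\ref{stieltjes}) becomes $\epsilon=\int_0^{1/z_1}d\hat\mu(y)/(1+y\Delta)$ for a positive measure $\hat\mu$. Its $n$-point Gauss rule is $R_n$, which has positive weights and poles at $z<0$ only. The error of that rule is
\[
\epsilon-R_n=\min_P\int\frac{P(y)^2\,d\hat\mu(y)}{1+y\Delta},
\]
where $P$ runs over the real polynomials of degree at most $n$ with $P(-1/\Delta)=1$. Choosing $P$ proportional to the Chebyshev polynomial $T_n(1-2z_1y)$ gives Eq.~(\ref{pade}). Since $R_n$ and $\epsilon$ are decreasing, and $\epsilon$ runs continuously from $1$ to $0$, the convergence $R_n\to\epsilon$ is uniform on $0\le g<\infty$.

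\section{The zero-compression rule and the series}

To obtain $\tilde\epsilon$, we continue the motion from $u=u_e$ down to $u=0$. The speed $V=-\dot x$ obeys
\begin{equation}\label{V}
\frac{dV}{du}=F(u,V)\equiv2u^2\Big(1-\frac{u^2}{V}\Big),\qquad V(u_e)=u_e^2,\qquad \tilde\epsilon\,G=V(0).
\end{equation}
For $0<u<u_e$ we have $V>u^2$ and $0<F<2u^2$. Thus $V(0)>u^2-\frac23u^3>0$ for small $u$. By Eq.~(\ref{slope}), $u_e$ increases from $0$ to $\infty$ with $G$. Solutions of Eq.~(\ref{V}) do not cross, so the rebound velocity $V(0)$ increases strictly from $0$ to a limit $G_\infty$.

To bound this limit, take $U_d=u^2+u+\frac32+d/u$, for which
\[
U_d\,[U_d'-F(u,U_d)]=(4-2d)u+d+\frac32-\frac{3d}{2u^2}-\frac{d^2}{u^3}.
\]
For $u\ge2$ this is negative if $d=3$ and positive if $d=2$. Let $\bar V=9$ for $u\le2$ and $\bar V=U_3$ for $u\ge2$. Then $\bar V>u^2$ and $\bar V'\le F(u,\bar V)$, so $V\le\bar V$ on $[0,u_e]$.

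If $u_e\le2$, then $V(0)\le4$. Otherwise, integrating Eq.~(\ref{V}) over $[0,2]$ gives
\begin{equation}\label{V2}
\frac{16}3-\frac{64}{5V(0)}\le V(2)-V(0)\le\frac{16}3-\frac{64}{5V(2)} .
\end{equation}
With $V(2)\le9$, the left inequality yields $V(0)<5.86$.

Conversely, follow the solution with $V(2)=U_2(2)=17/2$ toward larger $u$. The gap $E=U_2-V$ satisfies $E'>2u^4E/U_2^2$, so it grows exponentially. Hence $V$ meets $u^2$ at a finite $u_e$, and this solution belongs to a collision. For it, Eq.~(\ref{V2}) gives $V(0)>4.6$. Therefore
\begin{equation}\label{Ginf}
\tilde\epsilon\sim G_\infty/G\quad(G\to\infty),\qquad 4.6<G_\infty<5.9 .
\end{equation}
This proves the $g^{-1}$ law seen in Ref.~\cite{SP08}. The Pad\'e formula of Ref.~\cite{RPBS} decays as $g^{-3/5}$ instead.

The same barrier gives bounds at every velocity. The excess $D=V-u^2$ solves $-D'+Q[D]D=2u$ with $D(u_e)=0$, where $Q[D]=2u^2/(u^2+D)$. Start from $D_0=\bar V-u^2$ and put
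\[
D_{n+1}(u)=\int_u^{u_e}2y\,\exp\Big(-\int_u^yQ[D_n]\,du'\Big)dy .
\]
This map preserves order, fixes $D$ and lowers $D_0$, so $D\le D_n\le D_0$. The difference $\delta_n=D_n-D$ satisfies
\[
-\delta_{n+1}'+Q[D_n]\,\delta_{n+1}=2u\,\frac{u\,D\,D_n}{(u^2+D)(u^2+D_n)}\,\frac{\delta_n}{D_n}.
\]
The middle factor is at most $u(1-u^2/\bar V)^2$, whose maximum is $\frac{16}{25}\sqrt{9/5}<0.86$. Since $D_{n+1}$ solves the same linear equation with source $2u$, the supremum of $\delta_n/D_n$ shrinks by this factor at each step. So \emph{for all $g>0$}
\begin{equation}\label{tilde}
(1-0.86^n)\,D_n(0)\le\tilde\epsilon\,G\le D_n(0).
\end{equation}
The input $u_e^2=\epsilon G$ is bracketed by Eq.~(\ref{main}), and its relative error is not amplified. Indeed, $V(0)$ increases with $u_e$, while $V(0)/u_e^2$ decreases, because scaling $x$ and $V$ by $u_e^2$ leaves $u_e$ only as a factor of the nonnegative right side of Eq.~(\ref{V}).

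We turn to the series of Refs.~\cite{SP98,RPBS},
\begin{equation}\label{series}
\tilde\epsilon=1-C_1s+C_2s^2-C_3s^3+C_4s^4\mp\dots,\qquad s=G^{1/5}.
\end{equation}
In Appendix~B we prove that \emph{its radius of convergence is exactly $G_\infty^{1/5}$}, which lies between $1.35$ and $1.43$. In other words, the series converges if the impact velocity is below the limiting rebound velocity $G_\infty g_0$, and diverges if it is above.

We also prove there that \emph{the series for $\epsilon$ in powers of $G^{1/10}$ converges for small $G$ and diverges for all $G>G_\infty$}. For the ice spheres of Ref.~\cite{MP11}, where $g_0\approx0.262$ cm/s, both series therefore diverge above $1.6$ cm/s.

Finally, let $\kappa=(4/5)^{2/5}$ and let $B$ denote the beta function. The known values are $C_1=\kappa B(\frac35,\frac32)$ and $C_2=\frac35C_1^2$ \cite{RPBS}. Appendix~C adds
\begin{equation}\label{C34}
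C_3=\tfrac7{25}C_1^3+\chi\approx0.52288,\qquad C_4=\tfrac{14}{125}C_1^4+\tfrac75C_1\chi\approx0.34874,\qquad
\chi=\tfrac{575}{1452}\,\kappa^3B(\tfrac95,\tfrac32).
\end{equation}
These agree with the numerical coefficients underlying Refs.~\cite{SP08,MP11}. They correct the magnitudes $0.483582$ and $0.285279$ given in Ref.~\cite{RPBS}.

\section{Conclusion}

The modified energy (\ref{K}) turns the viscoelastic collision into one integral equation. Iterating it encloses $\epsilon$ with an error that decreases factorially and does not depend on the impact velocity. Following the phase of the same quantity at complex velocities shows that $\epsilon$ is a Stieltjes function of $\sqrt g$, which gives rational approximations with a guaranteed error. The power series, by contrast, diverge for $g>5.9\,g_0$ under either rule for ending the collision.

We have bracketed $G_\infty$ but have no closed form for it, and we have not found the exact radius of the series in $g^{1/10}$. All results concern Eq.~(\ref{eom}), and apply to real particles only where that force law holds.

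\appendix

\section{The high-velocity expansion}

The quantity $W=\dot x+\frac23x^{3/2}=u^2r+\frac23u^3$ obeys $\dot W=-u^3$ and starts at $G=\frac23M^3$. Evaluating it at maximal compression shows that $u\le M$. Its total decrease is
\[
I=\int\frac{u^3\,d\tau}{u+b}\le\int\frac{M^3\,d\tau}{M+b}=O(M^2\ln M).
\]
Hence $W=G[1+O(\eta)]$ uniformly in $\tau$, where $\eta=M^{-1}\ln M$.

With $y=u/M$ and $k=e^{-\tau}/M$, this reads $y^3+\frac32ky^2=1+O(\eta)$. Therefore $y=y_0[1+O(\eta)]$, where $y_0(k)$ is the positive root of $y_0^3+\frac32ky_0^2=1$. For $\tau>0$ we have $y=1+O(\eta)$ and $b=e^\tau+O(1)$. For $\tau<0$ we have $b/M=k+O(1/M)$ and $y_0+k=(2+y_0^3)/(3y_0^2)\ge1$. Thus
\[
\frac{I}{M^2}=[1+O(\eta)]\left[\int_{1/M}^\infty\frac{y_0^3}{y_0+k}\,\frac{dk}{k}+\int_0^\infty\frac{d\tau}{1+e^\tau/M}\right].
\]

The second integral equals $\ln(1+M)$. With $t=y_0^3$, the first becomes $\int_0^{t_1}t^{2/3}dt/(1-t)$, where $1-t_1=\frac{3}{2M}[1+O(1/M)]$. Using
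\[
\int_0^1\frac{1-t^{2/3}}{1-t}\,dt=\frac32+\frac{\pi}{2\sqrt3}-\frac32\ln3 ,
\]
we find $I/M^2=2\ln M+1-c+O(\eta\ln M)$. At the end of the collision $\frac23u_e^3-u_e^2=\frac23M^3-I$. Solving for $\epsilon=u_e^2/G$ gives Eq.~(\ref{high}).

\section{The radius of convergence}

Put $\dot x=v^{-5}\cos\theta$ and $\frac45x^{5/2}=v^{-10}\sin^2\theta$. Then $\dot\theta$ is a positive multiple of $K=v^{-10}(1+h/v)$, with $h$ defined below. Equation~(\ref{scaled}) gives $\dot K=\sqrt x\,(\dot x^2/5-K)$, so $K>0$ until the compression vanishes. We may therefore use $\theta\in[0,\pi]$ as the variable:
\begin{equation}\label{polar}
\frac{dv}{d\theta}=\frac{av}{v+h},\qquad a=\frac\kappa5\sin^{1/5}\theta\,\cos^2\theta,\qquad h=\kappa\sin^{6/5}\theta\,\cos\theta .
\end{equation}
Here $v(0)=v_0=1/s$ and $\tilde\epsilon=[v_0/v(\pi)]^5$. The equation for $1/v$ is regular at $0$, so $\tilde\epsilon$ is holomorphic near $s=0$.

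If $v(\theta)$ is a solution, so is $-v(\pi-\theta)$. This is the inverse collision of Ref.~\cite{SP98}. Reflecting the physical solutions gives, for every $v_0<-G_\infty^{-1/5}$, a solution with $v<0$ and $v+h<0$ on $[0,\pi]$. It also shows that $\tilde\epsilon$ takes the value $G/V(0)$ at $s=-V(0)^{1/5}$. So $\tilde\epsilon\to+\infty$ as $s\downarrow-G_\infty^{1/5}$, and the radius is at most $G_\infty^{1/5}$.

For the converse it suffices to show that $v+h$ stays away from zero whenever $|v_0|>G_\infty^{-1/5}$. By Eq.~(\ref{Ginf}), such $v_0$ have $|v_0|>0.7$. Real $v_0$ have just been covered, so by conjugation we may take ${\rm Im}\,v_0>0$. Then ${\rm Im}\,v>0$ as long as the solution exists. There are three cases.

(i) Let ${\rm Im}\,v_0>0.26$. We have
\[
\frac{d({\rm Im}\,v)^2}{d\theta}=\frac{2ah\,({\rm Im}\,v)^2}{|v+h|^2}.
\]
This is nonnegative for $\theta<\pi/2$ and at least $-2a|h|$ afterwards. The total loss is at most $2\int_0^{\pi/2}ah\,d\theta=5\kappa^2/66<0.064<0.26^2$. So ${\rm Im}\,v$ stays away from zero.

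(ii) Let ${\rm Im}\,v_0\le0.26$ and ${\rm Re}\,v_0>0$. Then ${\rm Re}\,v_0>0.64>\kappa/2\ge|h|$. While $|v|>|h|$ we have ${\rm Re}\,[v/(v+h)]>0$. Hence ${\rm Re}\,v$ never decreases.

(iii) Let ${\rm Im}\,v_0\le0.26$ and ${\rm Re}\,v_0<0$, so that $\arg v_0>5\pi/6$. Let $v_*$ be the real solution starting at $-|v_0|$. On $[0,\pi/2]$, while $|v|>h$, we have $|v'|\le a|v|/(|v|-h)$, with equality for $v_*$. By comparison, $|v|\ge|v_*|>h$ and $|v'|\le v_*'$ on this interval. Therefore
\[
|v(\pi/2)-v_0|\le v_*(\pi/2)+|v_0|<|v_0|,
\]
and $\varphi\equiv\arg v$ exceeds $\pi/3$ at $\theta=\pi/2$.

For $\theta>\pi/2$ write $\beta=-h\ge0$. From $|v-\beta|^2\ge2|v|\beta(1-\cos\varphi)$ and $a/\beta=|\cot\theta|/5$ we get
\[
-\varphi'=\frac{a\,{\rm Im}\,v}{|v-\beta|^2}\le\frac{|\cot\theta|}{10}\cot\frac\varphi2,\qquad
\frac{d}{d\theta}\ln\cos\frac\varphi2\le\frac{|\cot\theta|}{20}.
\]
Up to $\theta=5\pi/6$ this gives $\cos(\varphi/2)\le2^{1/20}\cos(\pi/6)<0.897$, so $\varphi>0.9$. On this interval $|(\ln v)'|\le a/(\beta\sin0.9)$ is bounded, so $v$ does not approach $0$.

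On $[5\pi/6,\pi]$ consider $Y=v^6/(v-\frac56\beta)$. Since $\beta'=-a(6-5\tan^2\theta)$,
\[
\frac{d\ln Y}{d\theta}=\frac{\frac56\beta\,|\tan\theta|}{v-\frac56\beta}.
\]
While $\varphi>1/3$ we have $|v-\frac56\beta|\ge\max(|v|,\frac56\beta)\sin\frac13$. So $\ln Y$ changes by at most $\ln(2/\sqrt3)/\sin\frac13<0.44$. Now ${\rm Im}\ln Y=6\varphi-\arg(v-\frac56\beta)$ starts above $5.4-\pi$ and never exceeds $5\varphi$. Hence $5\varphi>1.81$, and the condition $\varphi>1/3$ persists. Also $|v|^5\ge|Y|\sin\frac13$ is bounded below, and so is $|v-\beta|$.

In all three cases the solution reaches $\theta=\pi$, does not vanish, and depends holomorphically on $v_0$. Thus $\tilde\epsilon$ is holomorphic for $|s|<G_\infty^{1/5}$, which proves the claim about Eq.~(\ref{series}).

For the series of $\epsilon$, we rewrite Eq.~(\ref{V}) at small velocities with $\lambda=x/V\in[0,1]$ and $w=V^{-1/2}$:
\[
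\frac{d\ln w}{d\lambda}=-\frac{\sqrt\lambda\,(1-\lambda)}{2\,[w-\lambda^{3/2}(1-\lambda)]},\qquad w(0)=\frac1\zeta,\qquad w(1)=\frac1{u_e}.
\]
Here $\zeta=\sigma^5\sqrt{\tilde\epsilon(\sigma^2)}$ and $\sigma=G^{1/10}$. The equation for $1/w$ is regular at $0$, so $u_e/\zeta$ is holomorphic near $\zeta=0$. Hence $\epsilon=u_e^2/\sigma^{10}$ is holomorphic near $\sigma=0$.

Let $\sigma$ move along the imaginary axis, with $|\sigma|\uparrow G_\infty^{1/10}$. Then $\zeta$ is imaginary and $|\zeta|\to\infty$. For imaginary $\zeta$, the equation shows that $|{\rm Im}\,w|$ does not decrease and that ${\rm Re}\,w\le0$. So $\epsilon$ continues analytically along this path, and
\[
|w'|\le\tfrac12\sqrt\lambda,\qquad |(\ln w)'|\le\frac1{2\lambda}.
\]
For $|\zeta|>1$, use the first bound up to $\lambda=|\zeta|^{-2/3}$ and the second beyond it. This gives $|w(1)|\le\frac43|\zeta|^{-2/3}$. Thus $|\epsilon|\to\infty$, and the radius of convergence in $\sigma$ is at most $G_\infty^{1/10}$.

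\section{The third and fourth coefficients}

Expanding Eq.~(\ref{polar}) in powers of $1/v_0$ gives
\[
v(\pi)=v_0+A_1+A_2/v_0+A_3/v_0^2+A_4/v_0^3+\dots,
\]
with $A_1=\int_0^\pi a\,d\theta=C_1/5$ and $A_2=-\int_0^\pi ah\,d\theta=0$. After an integration by parts,
\[
A_3=\int_0^\pi a\,(h^2-H)\,d\theta,\qquad
H=\int_0^\theta ah\,d\theta'=\kappa^2\Big(\frac{\sin^{12/5}\theta}{12}-\frac{\sin^{22/5}\theta}{22}\Big).
\]
We have $B(\frac95,\frac52)=\frac5{11}B(\frac95,\frac32)$ and $B(\frac{14}5,\frac32)=\frac6{11}B(\frac95,\frac32)$. Hence
\[
A_3=\frac{\kappa^3}5\Big(\frac5{11}-\frac1{12}+\frac3{121}\Big)B\big(\tfrac95,\tfrac32\big)=\frac\chi5 .
\]
By the reflection symmetry, the map $v_0\mapsto-v(\pi)$ is its own inverse. At order $v_0^{-3}$ this forces $A_4=-A_1A_3$. Expanding $\tilde\epsilon=(1+A_1s+A_3s^3-A_1A_3s^4+\dots)^{-5}$ gives Eq.~(\ref{C34}).

\end{document}
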